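\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{example}[prop]{Example}

\def\NN{\mathbb N}
\def\ZZ{\mathbb Z}
\def\cS{\mathcal S}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cF{\mathcal F}
\def\cK{\mathcal K}
\def\fd{\mathfrak d}
\def\fe{\mathfrak e}
\def\ff{\mathfrak f}
\def\bG{\mathbf G}
\def\scalar{$s$-multiplicative}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\keywords{scale function, Euclidean building, semisimple group, cross-ratio}
\begin{document}

\title[Maximal scale-multiplicative semigroups]{Maximal scale-multiplicative semigroups: automorphism groups of Euclidean buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

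\begin{abstract}
A semigroup in a totally disconnected, locally compact group is scale-multiplicative if the scale function restricts to a homomorphism on it. Baumgartner, Ramagge and Willis found the maximal such semigroups in groups acting $2$-transitively on the ends of a tree. Here they are classified for all closed, strongly transitive groups of automorphisms of thick, locally finite Euclidean buildings that preserve types at infinity, and hence for all semisimple groups over non-archimedean local fields. A question of the same authors about open semigroups is also answered.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Willis~\cite{Wi94,Wi01} attached to each element $g$ of a totally disconnected, locally compact group $G$ a positive integer, its \emph{scale},
$$
s(g)=\min\left\{[gKg^{-1}:gKg^{-1}\cap K]\colon K\leqslant G\text{ compact and open}\right\}.
$$
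A semigroup $\cS\subseteq G$ is \emph{scale-multiplicative}, or \emph{\scalar}, if $s(gh)=s(g)s(h)$ for all $g,h\in\cS$.

Baumgartner, Ramagge and Willis~\cite{BRW} proposed the maximal \scalar\ semigroups as the points of a geometry for~$G$. Their main result, \cite[Theorem~4.11]{BRW}, lists them when $G$ is a closed group of automorphisms of a thick tree acting $2$-transitively on its ends. They correspond to vertices, inverted edges, ordered partitions of the edges at a vertex, and signed ends. Buildings and semisimple groups over local fields are named there as the next cases to be treated. Since then, \scalar\ semigroups have been described inside flat groups by Praeger, Ramagge and Willis~\cite{PRW}, and Bywaters~\cite{By} has constructed a family of maximal ones in restricted Burger--Mozes groups. The scale itself has been computed for groups acting on buildings~\cite{BReW,BPR}, on CAT(0) spaces~\cite{Re} and on trees~\cite{CFT}. We know of no earlier classification of the maximal semigroups in a semisimple group of rank at least two.

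This paper gives the classification for Euclidean buildings of every rank, irreducible or not. The hypothesis is strong transitivity together with preservation of types at infinity, which for a tree is exactly the hypothesis of~\cite{BRW}. Theorem~\ref{thm:main} puts the maximal \scalar\ semigroups in bijection with geometric objects called \emph{frames}. An open maximal semigroup has the form
$$
\{g\in G\colon gA\subseteq A,\ g^{-1}B\subseteq B\},
$$
where $A$ and $B$ are sets of germs of flats at infinity, maximal subject to the vanishing of a cross-ratio. Every other maximal semigroup is pulled back from a Levi quotient of a proper parabolic subgroup, where it is described by such a pair together with some analogues of Dedekind cuts.

The answer differs from what the tree suggests. In a semisimple group of rank at least two there are infinitely many conjugacy classes of open maximal \scalar\ semigroups whose elements have no common point of minimal displacement (Proposition~\ref{prop:exotic}). The theorem also answers~\cite[Question~2.8]{BRW} affirmatively for the groups it covers, while Example~\ref{ex:question} shows that the answer in general is negative.

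Several ideas are borrowed. Multiplying by a fixed element to put attracting and repelling flags in general position is the device of Abels, Margulis and Soifer~\cite{AMS}; see also~\cite{KP}. The comparison of translation vectors with vector distances follows Benoist~\cite{Be}. Proposition~\ref{prop:tame} is a counterpart of the boundedness of normalized irreducible matrix semigroups with multiplicative spectral radius~\cite{OR}. Duality between subsets of opposite flag manifolds was used by San Martin~\cite{SM} to describe maximal semigroups with interior in real semisimple groups.

Standard facts on buildings are taken from~\cite{AB,Ro}, and results of~\cite{BRW} are numbered as in the arXiv version. A term $O(1)$ is bounded in terms of the semigroup or sequence under discussion and of auxiliary choices fixed beforehand.

\section{Multiplicative semigroups in parabolic subgroups}
\label{sec:scale}

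This section expresses the scale on a parabolic subgroup in terms of its Levi quotient and introduces tame semigroups.

Throughout, $X$ is a thick, locally finite Euclidean building with its complete apartment system. The group $G$ is closed in $\operatorname{Aut}(X)$, preserves types in the spherical building $\partial X$, and is \emph{strongly transitive}: its elements that preserve types in $X$ are transitive on the pairs formed by an apartment and an alcove in it. For a tree this is equivalent to $2$-transitivity on the ends, see~\cite{CC}. If $\bG$ is a connected semisimple group over a non-archimedean local field~$\Bbbk$, then $\bG(\Bbbk)$ acts on its Bruhat--Tits building through such a group. The kernel is compact and so does not affect the scale.

Let $X$ be modelled on the Euclidean space $(V,|\cdot|)$, with finite Weyl group $W$ and reduced root system $\Phi\subset V^*$. A \emph{cone} is a relatively open face of the arrangement of root hyperplanes. The \emph{charts} $V\to X$ are taken to be closed under composition with $W\ltimes V$. A \emph{simplex} always means a simplex at infinity, possibly empty.

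Each panel in a wall $H$ lies in $q_H+1\geq3$ alcoves. By periodicity there are $W$-invariant constants $c_\alpha>0$ such that the norm
$$
\|v\|=\sum_{\alpha\in\Phi}c_\alpha|\alpha(v)|
$$
satisfies $\|y-x\|=\sum_H\log q_H+O(1)$, the sum being over the walls that separate the points $x$ and $y$ of an apartment.

Let $\zeta$ and $\zeta^-$ be opposite simplices. Fix a cone of the type of $\zeta$, with span~$V_0$. Let $\Phi_0$ be the set of roots vanishing on $V_0$, and $W_0$ its Weyl group. The union $Y$ of the apartments having $\zeta$ and $\zeta^-$ at infinity is a Euclidean building modelled on $(V,W_0)$. It is the product of $V_0$ and a thick building whose boundary is the link of~$\zeta$. The simplices of this link are called the \emph{simplices of~$Y$}.

Let $U_\zeta$ be the group of elements of $G$ that fix a tail of every ray pointing to the interior of $\zeta$, with $U_\emptyset=\{1\}$. The Levi decomposition, see \cite[Theorem~J]{CM13} and \cite[\S5.B]{CM15}, states that
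\begin{equation}
\label{eq:levi}
G_\zeta=G_{\zeta,\zeta^-}U_\zeta,\text{ and $U_\zeta$ is transitive on the simplices opposite $\zeta$.}
\end{equation}
Since $G_{\zeta,\zeta^-}\cap U_\zeta$ fixes $Y$ pointwise, there is a continuous surjection
$$
\pi\colon G_\zeta\to L,
$$
trivial on $U_\zeta$, onto the group $L$ that $G_{\zeta,\zeta^-}$ induces on~$Y$. Up to canonical isomorphism it does not depend on~$\zeta^-$. The group $L$ is closed, has discrete orbits, acts by translations on $V_0$, inherits strong transitivity, and induces a lattice of translations on each apartment. The construction may be repeated with $(Y,L)$ in place of $(X,G)$.

Fix a closed chamber $\fd\subseteq V$ for $W_0$, and let $\kappa(x,y)\in\fd$ be the vector distance in~$Y$. It is $L$-invariant and Lipschitz, and satisfies the triangle inequality~\cite{KLM}
$$
\kappa(x,z)\preceq\kappa(x,y)+\kappa(y,z),
$$
where $v\preceq w$ means that $v$ lies in the convex hull of $W_0w$. For $g\in L$ and a base point $o$ put
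$$
\kappa(g)=\kappa(o,go),\qquad\lambda(g)=\lim_n\kappa(g^n)/n,\qquad\sigma(g)=\|\lambda(g)\|\leq\|\kappa(g)\|.
$$
The set $\min(g)$ of points of minimal displacement is not empty, and $\kappa(x,g^nx)=n\lambda(g)$ for $x\in\min(g)$ and $n\geq0$. When $\zeta$ is empty the next lemma is known, see~\cite{BReW,BPR}.

\begin{lemma}
\label{lem:scale}
For $g\in G_\zeta$ one has $\log s(g)=\sigma(\pi(g))$, where $s$ is the scale of~$G$.
\end{lemma}
\begin{proof}
First let $\zeta$ be empty, and let $I$ be the fixator of an alcove~$c$. By strong transitivity, $[g^nIg^{-n}:g^nIg^{-n}\cap I]$ is the product of the $q_H$ over the walls separating $c$ from $g^nc$ in an apartment. The $n$th root of this index tends to $s(g)$ by~\cite[Theorem~7.7]{Mo}, which gives the formula.

In general, convexity of the displacement function shows that $\min(g)\subseteq X$ contains a ray $r$ pointing to the interior of~$\zeta$. After conjugating $g$ by an element of $U_\zeta$, this ray lies in~$Y$. For fixed $n$ and large $t$ we have $g^nr(t)=\pi(g)^nr(t)$. As $r(t)$ is a $V_0$-translate of $r(0)$, the first case gives $\|\kappa(r(0),\pi(g)^nr(0))\|=n\log s(g)$.
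\end{proof}

\begin{lemma}
\label{lem:strict}
There is $\varepsilon>0$ such that $\|w\|-\|v\|\geq\varepsilon|w-v|$ whenever $v,w\in\fd$ and $v\preceq w$.
\end{lemma}
\begin{proof}
The terms of $\|\cdot\|$ indexed by $\Phi\setminus\Phi_0$ sum to a convex $W_0$-invariant function, which is no larger at $v$ than at~$w$. The other terms sum on $\fd$ to a linear form that is positive on each simple coroot of $\Phi_0$, and $w-v$ is a non-negative combination of these coroots.
\end{proof}

\begin{definition}
A semigroup $\cS\subseteq L$ is \emph{additive} if $\sigma(gh)=\sigma(g)+\sigma(h)$ for all $g,h\in\cS$. It is \emph{tame} if $\kappa(gh)=\kappa(g)+\kappa(h)+O(1)$ for $g,h\in\cS$.
\end{definition}

By Lemma~\ref{lem:scale}, a semigroup in $G_\zeta$ is \scalar\ exactly when its image in $L$ is additive. On a tame semigroup $\lambda=\kappa+O(1)$.

\begin{lemma}
\label{lem:cone}
Let $\cS\subseteq L$ be an additive semigroup.
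\begin{enumerate}
\item If $\|\kappa(g)\|-\sigma(g)$ is bounded on $\cS$, then $\cS$ is tame.
\item If $\cS$ is tame, then no root takes both signs on $\lambda(\cS)$, and there is $z\in\cS$ such that $\lambda(\cS)$ lies in the closure of the cone containing $\lambda(z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $\kappa(gh)\preceq\kappa(g)+\kappa(h)$ and $\|\kappa(gh)\|\geq\sigma(g)+\sigma(h)\geq\|\kappa(g)+\kappa(h)\|-O(1)$. Apply Lemma~\ref{lem:strict}.

(2) From $\lambda(g^nh^n)=n\lambda(g)+n\lambda(h)+O(1)$ we get $\|\lambda(g)+\lambda(h)\|=\|\lambda(g)\|+\|\lambda(h)\|$, which is the first claim. For each root that does not vanish on $\lambda(\cS)$ pick an element witnessing this, and let $z$ be a product of high powers of these elements.
\end{proof}

\section{Flats and their germs}
\label{sec:flats}

In higher rank the vertices and ends of a tree are both replaced by germs of flats. This section defines a pairing between germs and relates it to tame semigroups.

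Fix a relatively open face $\ff$ of $\fd$, with span~$E$. Write $\mu_n\to\infty$ in $\ff$ if, for each $v\in E$, eventually $\mu_n\in v+\ff$. A \emph{flat} of type $\ff$ is the restriction $\gamma\colon E\to Y$ of a chart. Its \emph{ends} are the opposite simplices $\gamma_\pm$ of $Y$ determined by $\gamma(\pm\ff)$. Two flats have the same \emph{forward germ} if they agree on some $v+\ff$, and the same \emph{backward germ} if they agree on some $v-\ff$. The letters $a$ and $b$ denote forward and backward germs respectively. Each statement below has a mirror image in which the two are exchanged. The group $E$ acts on flats and germs by $(\gamma+v)(w)=\gamma(w+v)$, commuting with~$L$. An element $z\in L$ \emph{translates $\gamma$ by $\mu$} if $z\gamma=\gamma+\mu$. If $\lambda(z)\in\ff$, then $z$ translates by $\lambda(z)$ a flat through any given point of $\min(z)$.

Three standard facts will be used. A point and a germ lie in a common apartment. Two sectors with a common tip that are opposite near the tip lie in a common apartment. If $a$ has end $\xi$ and $\eta$ is opposite $\xi$, then exactly one flat has forward germ $a$ and backward end~$\eta$. By the last fact and~\eqref{eq:levi}, flats with the same forward germ are conjugate under~$U_\xi$.

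The flats with ends $\eta$ and $\xi$ fill a set $Y(\eta,\xi)=\bar Y\times E$, where $\bar Y$ is a thick, locally finite Euclidean building. The group $M=L_{\eta,\xi}$ acts strongly transitively on $\bar Y$ and by translations on~$E$. For $x\in Y(\eta,\xi)$, let $\bar x$ be its image in $\bar Y$, and let $a_x,b_x$ be the germs of the flat with these ends that sends $0$ to~$x$. The bijection $x\mapsto a_x$ puts a metric on the germs with end $\xi$, independent of~$\eta$.

For $y\in Y$, let $[y,\xi]$ be the forward germ of the flats with $\gamma(0)=y$ and $\gamma_+=\xi$. If $a$ has end $\xi$, let $|a|_y$ be its distance from $[y,\xi]$. Working in an apartment containing $y$ and the germ, one finds for $\mu\in\ff$ vectors $\delta,\delta'$ such that, for large $t$ and all $v\in E$,
\begin{equation}
\label{eq:size}
\begin{aligned}
\kappa(y,a(t\mu))&=t\mu+\delta,&\qquad|a-v|_y&=|\delta-v|,\\
\kappa(b(-t\mu),y)&=t\mu+\delta',&|b+v|_y&=|\delta'-v|.
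\end{aligned}
\end{equation}
Every $L$-orbit of flats, germs or simplices carries the quotient topology from~$L$. A germ $a$ belongs to a flat with $d(o,\gamma(0))=|a|_o$, and $L$ acts properly. Hence a subset of an orbit of germs is relatively compact exactly when $|\cdot|_o$ is bounded on it. Such a set is called \emph{bounded}.

\begin{definition}
The germs $b$ and $a$ are \emph{joined} if some flat has backward germ $b$ and forward germ $a-v$ with $v\in E$. In that case put $\pr ba=v$.
\end{definition}

The pairing is $L$-invariant, $\pr{b+u}{a+w}=\pr ba+w-u$, and
\begin{equation}
\label{eq:pairing}
\kappa(b(-t\mu),a(t\mu))=2t\mu+\pr ba\quad\text{for $\mu\in\ff$ and large $t$.}
\end{equation}
In the other direction, for any flats $\gamma,\gamma'$ and $\mu\in\ff$,
\begin{equation}
\label{eq:opposite}
\kappa(\gamma'(-n\mu),\gamma(n\mu))=2n\mu+O(1)\ \Longrightarrow\ \text{$\gamma'_-$ is opposite $\gamma_+$,}
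\end{equation}
because the two rays then have Tits angle~$\pi$ (or the simplices are empty).

\begin{lemma}
\label{lem:contract}
Let $\gamma$ be a flat with germs $b,a$ and ends $\eta,\xi$, and let $\cK$ be a compact set of simplices opposite~$\eta$.
\begin{enumerate}
\item Near a pair of germs with opposite ends, being joined and the value of the pairing are locally constant.
\item There is $v\in E$ such that all flats with backward germ $b$ and forward end in $\cK$ agree with $\gamma$ on $v-\ff$.
\item Let $z_n$ translate $\gamma$ by $\mu_n$, where $\mu_n\to\infty$ in~$\ff$. Then $z_n\xi'\to\xi$ uniformly for $\xi'\in\cK$. Moreover $z_na'-\mu_n-\pr b{a'}\to a$ uniformly for the germs $a'$ that are joined to $b$ and have end in~$\cK$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $k\in L$ fix a neighborhood of $\gamma(0)$. By the fact on opposite sectors, some flat agrees with $\gamma$ on $-\ff$ and with $k\gamma$ on~$\ff$. So the germs with end $\eta$ that are joined to $ka$ are the $b+u$, as for $a$, and the pairings agree. This and $L$-invariance give~(1). The same observation, applied to the flats in~(2), shows that $v$ can be chosen locally constant on $\cK$, and (2) follows by compactness.

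For a flat $\gamma'$ as in (2), the flat $z_n\gamma'-\mu_n$ belongs to $L\gamma$ and agrees with $\gamma$ on $v+\mu_n-\ff$. These sets exhaust~$E$. Since $L$ acts properly, the flats converge to $\gamma$ in $L\gamma$, uniformly in~$\gamma'$. This gives~(3).
\end{proof}

\begin{lemma}
\label{lem:generic}
Let $K\leqslant L$ be open and let $c$ be a chamber at infinity of~$Y$. There is $y\in Y$ with the following property. For every sector $Q$ with tip $y$ there is $k\in K$ such that $Q$ and the sector from $y$ to $kc$ are opposite sectors of an apartment.
\end{lemma}
\begin{proof}
The orbit $Kc$ is open. Hence there is a special point $y$ such that $Kc$ contains every chamber whose sector with tip $o$ passes through~$y$. The link of $y$ is a thick spherical building, so any two of its chambers have a common opposite. Choose a sector with tip $y$ that is opposite, near $y$, both to $Q$ and to a sector with tip $y$ containing~$o$. Its chamber at infinity lies in~$Kc$.
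\end{proof}

Call $p\in\bar Y$ \emph{rigid} if it is the only point of its open cell that is fixed by~$M_p$, and call the flats lying over such a point rigid too. Every vertex is rigid, and if $M$ preserves types in $\bar Y$ then no other point is.

\begin{lemma}
\label{lem:rigid}
\begin{enumerate}
\item A subset of $M$ that fixes a point of $\bar Y$ fixes a rigid point.
\item If $p$ is rigid and $x,y\in\bar Y$, then $d(x,ky)^2\leq d(p,x)^2+d(p,y)^2$ for some $k\in M_p$. In particular $M_p$ fixes no point other than~$p$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take a fixed point $p$ in a cell of least dimension. If $M_p$ fixed a second point of the cell, it would fix a point on the boundary of the cell.

(2) The fixator of the cell of $p$ is transitive on the apartments containing it, so we may assume that $p,x,y$ lie in one apartment. Let $W_p$ be the finite group induced on this apartment by its stabilizer in~$M_p$. It contains the reflections in the walls through $p$, and it acts on the cell of $p$ as $M_p$ does. Hence it fixes only~$p$. The barycentre of $W_py$ is therefore $p$, and the mean of $d(x,wy)^2$ over $w\in W_p$ is $d(p,x)^2+d(p,y)^2$. For the last claim, let $y$ be fixed and choose $x$ so that $p$ is the midpoint of $[x,y]$.
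\end{proof}

\begin{lemma}
\label{lem:return}
Let $\cS\subseteq L$ be a tame semigroup. Let $z\in\cS$ translate by $\mu\in\ff$ a flat $\gamma$ with ends $\eta,\xi$, lying over $p\in\bar Y$. Then each $g\in\cS$ lies in $U_\eta\phi(g)U_\xi$ for some $\phi(g)\in M$. Let $\nu(g)\in E$ be the translation that $\phi(g)$ induces on~$E$.
\begin{enumerate}
\item $\kappa(g)=\nu(g)+w+O(1)$, where $w$ is orthogonal to $E$ and $|w|=d(p,\phi(g)p)$.
\item For $g,h\in\cS$ and $y\in\bar Y$ there is $n\geq1$ with $\phi(gz^nh)y=\phi(g)\phi(h)y$ and $\nu(gz^nh)=\nu(g)+n\mu+\nu(h)$.
\item If $\lambda(\cS)\subseteq E$, then $\phi(\cS)$ fixes a rigid point. If in addition $\rho$ is a linear form on $E$ such that $\rho\circ\lambda$ is additive on $\cS$, then $\rho\circ\nu=\rho\circ\lambda$ on~$\cS$.
\end{enumerate}
\end{lemma}
\begin{proof}
Tameness, applied to $z^ngz^n$, gives
$$
\kappa(\gamma(-n\mu),g\gamma(n\mu))=2n\mu+\kappa(g)+O(1).
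$$
So $g\xi$ is opposite $\eta$ by~\eqref{eq:opposite}, and the factorization follows from~\eqref{eq:levi}. For large $n$ its outer factors fix $\gamma(-n\mu)$ and $\gamma(n\mu)$ respectively. The left side then equals $2n\mu+\nu(g)+w$ with $w$ as stated, which proves~(1).

For $x\in Y(\eta,\xi)$, the point $\phi(g)x$ is the unique $x'$ with $\pr{b_{x'}}{ga_x}=0$. In particular it does not depend on the factorization. Take $x$ over $y$, and put $x'=\phi(h)x$ and $x''=\phi(g)x'$. Since $z$ fixes $p$, some power $z^m$ fixes~$\bar x'$. By Lemma~\ref{lem:contract}(3), $z^nha_x-n\mu\to a_{x'}$ along the multiples $n$ of~$m$. As $\pr{g^{-1}b_{x''}}{a_{x'}}=0$, Lemma~\ref{lem:contract}(1) gives $\pr{b_{x''}}{gz^nha_x}=n\mu$ for large such~$n$. Thus $\phi(gz^nh)x=x''+n\mu$, which is~(2).

If $\lambda(\cS)\subseteq E$, then $\phi(\cS)p$ is bounded by (1), and so finite. By (2) each $\phi(g)$ permutes this set and so fixes its circumcentre, and Lemma~\ref{lem:rigid}(1) applies. The function $\rho\circ\nu-\rho\circ\lambda$ is bounded on $\cS$ by~(1). By (2) with $h=g$, its set of values is closed under doubling. Hence it is zero.
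\end{proof}

\section{Semigroups without fixed points at infinity}
\label{sec:tame}

It is shown in this section that an additive semigroup in $L$ is tame unless it fixes a non-empty simplex of~$Y$.

Say that a sequence $(g_n)$ in $L$ has \emph{ends} $(\eta,\xi)$ if $g_n=h_nt_nh_n'$, where $h_n\to h$, $h_n'\to h'$, the $t_n$ translate a flat $\gamma$ of some type $\ff$ by $\mu_n\to\infty$ in $\ff$, and
$$
\xi=h\gamma_+,\qquad\eta=h'^{-1}\gamma_-.
$$
Every sequence has such a subsequence: arrange that each simple root of $\Phi_0$ is bounded or tends to infinity on $\kappa(g_n)$, and use the Cartan decomposition. Since $\kappa(g_n)=\mu_n+O(1)$, the type is determined by the sequence. So are the ends. Indeed, $g_n\xi'\to\xi$ for all $\xi'$ opposite $\eta$ by Lemma~\ref{lem:contract}(3), the mirror statement holds for $g_n^{-1}$, and any two simplices of the same type have a common opposite.

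\begin{lemma}
\label{lem:proximal}
If $(g_n)$ has opposite ends, then $\sigma(g_n)\geq\|\kappa(g_n)\|-O(1)$.
\end{lemma}
\begin{proof}
For a simplex $\xi$ of type $\ff$, let $\beta_\xi(x,y)\in E$ be the difference of the $E$-coordinates of $[y,\xi]$ and $[x,\xi]$. This function is $L$-invariant, and $\beta_\xi(x,z)=\beta_\xi(x,y)+\beta_\xi(y,z)$. Moreover $\|\beta_\xi(x,y)\|\leq\|\kappa(x,y)\|$. To see this, cut $[x,y]$ into segments that lie in apartments having $\xi$ at infinity, and note that the projection onto $E$ is an average over a subgroup of~$W_0$.

After conjugating by a convergent sequence, $g_n=t_nh_n$ with $h_n\to h$ and $h\gamma_+$ opposite~$\gamma_-$. Choose a neighborhood $\mathcal O$ of $\gamma_+$ and a compact set $\cK$ of simplices opposite $\gamma_-$ such that $h_n\mathcal O\subseteq\cK$ for large~$n$. By Lemma~\ref{lem:contract}, for large $n$ we have $g_n\mathcal O\subseteq\mathcal O$ and, uniformly for $\xi\in\mathcal O$,
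$$
\beta_{g_n\xi}(o,g_no)=\beta_{h_n\xi}(t_n^{-1}o,h_no)=\beta_{h_n\xi}(\gamma(v-\mu_n),\gamma(v))+O(1)=\mu_n+O(1).
$$
Now $\beta_{g_n^m\xi}(o,g_n^mo)$ is a sum of $m$ such terms. Hence $\|\kappa(g_n^m)\|\geq m(\|\mu_n\|-O(1))$ for all~$m$.
\end{proof}

Let $Y_1,\dots,Y_r$ be the irreducible factors of the thick part of~$Y$. The following published results are needed for the factors that are not trees.
\begin{enumerate}
\item[(A1)] Such a factor is the Bruhat--Tits building of an adjoint, absolutely simple group $\bG$ over a local field $\Bbbk$, by~\cite[Corollary~E]{CM15}. The group $\mathcal G$ of its automorphisms that preserve types at infinity consists of automorphisms of $\bG$ covering continuous automorphisms of~$\Bbbk$. It acts continuously and semilinearly on the Lie algebra of $\bG$, and $\bG(\Bbbk)$ is closed, normal and cocompact in it. See~\cite[\S5]{Ti} and~\cite[\S9.1]{BCL}.
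\item[(A2)] The orbits of $\bG(\Bbbk)$ on the $\Bbbk$-points of a $\bG$-variety are locally closed~\cite[\S6.15]{BZ}.
\item[(A3)] If a smooth connected linear algebraic $\Bbbk$-group $\mathbf Q$ has trivial $\Bbbk$-split unipotent radical, then $\mathbf Q(\Bbbk)=C\,\mathbf T(\Bbbk)\,C$ for a split torus $\mathbf T$ and a compact set~$C$. This is the Cartan decomposition for quasi-reductive groups~\cite{So}.
\item[(A4)] A filtering family of closed convex subsets of a Euclidean building with empty intersection determines a point at infinity, fixed by each isometry that preserves the family~\cite{CL}.
\end{enumerate}
Identifying a simplex with the Lie algebra of its parabolic subgroup embeds the simplices of a given type in a Grassmannian, and so gives them a \emph{Zariski topology}. On the ends of a tree we use this name for the cofinite topology. In both cases the topology is Noetherian, automorphisms are homeomorphisms, and the simplices opposite a given one form an open set.

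\begin{lemma}
\label{lem:factor}
Let $\Gamma\leqslant L$ fix no non-empty simplex of~$Y_i$. Let $Z$ be a Zariski closed set of simplices of $Y_i$ with finitely many $\Gamma$-translates. Suppose that $g_n\in\Gamma$ stabilizes each translate, and that $(g_n)$ has ends $(\eta,\xi)$ in $Y_i$ with $\xi\in Z$. Then $Z$ contains a simplex opposite~$\eta$.
\end{lemma}
\begin{proof}
We may assume that $\xi$ is not empty. If $Y_i$ is a tree, only the case $Z=\{\xi\}$ needs proof. Then the $g_n$ fix $\xi$ and a second end, so they translate a fixed line, and $\eta\neq\xi$.

Otherwise let $H\leqslant\mathcal G$ be the group stabilizing each translate of~$Z$. It is normalized by~$\Gamma$. For large $d$, each translate is determined by the space of forms of degree $d$ in the Pl\"ucker coordinates that vanish on it. So $H$ is the stabilizer of a point in a product of Grassmannians. By (A2) the subgroup $\bG(\Bbbk)H$ is locally closed, hence closed, and therefore $H\cap\bG(\Bbbk)$ is cocompact in~$H$. This intersection is the group of $\Bbbk$-points of its Zariski closure. Let $\mathbf Q$ be the identity component of that closure, and $\mathbf R$ the split unipotent radical of~$\mathbf Q$.

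The finitely generated subgroups of $\mathbf R(\Bbbk)$ are relatively compact, and their fixed sets form a $\Gamma$-invariant filtering family. If $\mathbf R$ were non-trivial, then $\mathbf R(\Bbbk)$ would be unbounded, the family would have empty intersection, and $\Gamma$ would fix a point at infinity by~(A4). So $\mathbf R$ is trivial, and by (A3) $H=C\,\mathbf T(\Bbbk)\,C$ with $C\subseteq H$ compact.

The group $\mathbf T(\Bbbk)$ translates an apartment. Along a subsequence, therefore, $g_n$ acts as $c_nt_nc_n'$, where $c_n\to c$, $c_n'\to c'$ and $(t_n)$ has opposite ends $(\eta_0,\xi_0)$. Then $\xi=c\xi_0$ and $\eta=c'^{-1}\eta_0$, so $(cc')^{-1}\xi\in Z$ is opposite~$\eta$.
\end{proof}

\begin{prop}
\label{prop:tame}
An additive semigroup $\cS\subseteq L$ that fixes no non-empty simplex of $Y$ is tame.
\end{prop}
\begin{proof}
Otherwise Lemma~\ref{lem:cone}(1) gives $g_n\in\cS$ with $\|\kappa(g_n)\|-\sigma(g_n)\to\infty$, and we may assume that $(g_n)$ has ends $(\eta,\xi)$. Give the simplices of the type of $\xi$ the product of the Zariski topologies of the factors. This topology is Noetherian, and its irreducible closed sets are products of closed sets.

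Let $Z$ be the closure of $\cS\xi$. For $g\in\cS$ the chain $Z\supseteq gZ\supseteq g^2Z\supseteq\cdots$ stabilizes, so $gZ=Z$. Hence $\xi\in Z$, and the group $\Gamma$ generated by $\cS$ permutes the finitely many irreducible components of~$Z$. The image of $\cS$ in this finite permutation group is a subgroup. Pass to a subsequence and multiply on the right by a fixed element of $\cS$, so that every $g_n$ stabilizes every component. This may change $\eta$, but it does not change $\xi$, and by additivity $\|\kappa(g_n)\|-\sigma(g_n)$ still tends to infinity.

Apply Lemma~\ref{lem:factor} to each factor of a component containing~$\xi$. It shows that $Z$ meets the open set of simplices opposite~$\eta$. So $f\xi$ is opposite $\eta$ for some $f\in\cS$. Then $(fg_n)$ has opposite ends, and Lemma~\ref{lem:proximal} gives $\sigma(f)+\sigma(g_n)\geq\|\kappa(g_n)\|-O(1)$, a contradiction.
\end{proof}

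\section{Strongly transitive automorphism groups of Euclidean buildings}
\label{sec:main}

This section constructs a family of \scalar\ semigroups in $G$ and then shows, in Theorem~\ref{thm:main}, that they are exactly the maximal ones.

Fix $\zeta$ and $\ff$ as above, and a cone $\fe$ that is an open subset of~$\ff$. Let $\rho$ be the linear form on $E$ that agrees with $\|\cdot\|$ on~$\fe$. For each codimension-one face of $\fe$ that lies in $\ff$, choose a root that vanishes on it and is positive on~$\fe$. Let $\Delta$ be the set of these roots, so that
\begin{equation}
\label{eq:e}
\bar\fe=\{v\in\bar\ff\colon\alpha(v)\geq0\text{ for all }\alpha\in\Delta\}.
\end{equation}
If $\zeta$ is empty, then $\fe=\ff$ and $\Delta$ is empty.

Fix also an $L$-orbit of rigid flats of type $\ff$, and let $\cA$ and $\cB$ be the sets of their forward and backward germs. The vectors by which $L$ translates these flats form a lattice $\Lambda\subset E$. It contains the translations in the affine Weyl group of $X$ that are parallel to $E$, so the cones in $E$ are rational for~$\Lambda$. Flats with a common germ are conjugate. Hence, for $a\in\cA$, one has $a+v\in\cA$ exactly when $v\in\Lambda$, and the pairing of joined germs in $\cB$ and $\cA$ lies in~$\Lambda$.

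\begin{definition}
A \emph{rectangle} is a pair of non-empty $\Lambda$-invariant sets $A\subseteq\cA$ and $B\subseteq\cB$ such that each $b\in B$ is joined to each $a\in A$, and $\rho$ vanishes on all the \emph{cross-ratios}
$$
[b,b';a,a']=\pr ba-\pr b{a'}-\pr{b'}a+\pr{b'}{a'}.
$$
It is \emph{maximal} if no other rectangle contains it, and \emph{compact} if $A$ and $B$ are the $\Lambda$-saturations of compact sets. For $\alpha\in\Delta$, an \emph{$\alpha$-cut} of it is a pair of non-empty sets $A_\alpha\subseteq A$ and $B_\alpha\subseteq B$ that is maximal subject to $\alpha\pr ba\geq0$ for all $b\in B_\alpha$ and $a\in A_\alpha$.
\end{definition}

For $C\subseteq\cB$, let $C^\perp$ be the set of $a\in\cA$ that are joined to every $b\in C$ with $\rho\pr ba=0$. Define $C^\perp\subseteq\cB$ for $C\subseteq\cA$ likewise. Put $\Lambda_0=\Lambda\cap\ker\rho$.

\begin{lemma}
\label{lem:rectangle}
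Let $A_1\subseteq\cA$ and $B_1\subseteq\cB$ be non-empty and bounded, with $A_1\subseteq B_1^\perp$.
\begin{enumerate}
\item There is a compact, open $K\leqslant L$ with $\pr{k'b}{ka}=\pr ba$ for all $k,k'\in K$, $b\in B_1$ and $a\in A_1$.
\item If a subset $C$ of $\cA$ or $\cB$ has non-empty interior, then $C^\perp$ is the $\Lambda_0$-saturation of a bounded set.
\item If $B_1$ has non-empty interior, then $(B_1^\perp+\Lambda,B_1^{\perp\perp}+\Lambda)$ is a maximal rectangle and is compact.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By compactness and Lemma~\ref{lem:contract}(1), it suffices to show that $b$ and $a$ have opposite ends whenever they are limits of $b_n\in B_1$ and $a_n\in A_1$. Represent $b_n$ and $a_n$ by flats $\gamma_n'\to\gamma'$ and $\gamma_n\to\gamma$, and take $\mu\in\fe$. The function
$$
t\mapsto\|\kappa(\gamma_n'(-t\mu),\gamma_n(t\mu))\|-2t\|\mu\|\qquad(t\geq0)
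$$
is non-increasing by the triangle inequality. By~\eqref{eq:pairing} it is eventually $\rho\pr{b_n}{a_n}=0$, so it is non-negative. In the limit, $\|\kappa(\gamma'(-t\mu),\gamma(t\mu))\|\geq2t\|\mu\|$. On the other hand $\kappa(\gamma'(-t\mu),\gamma(t\mu))\preceq2t\mu+\kappa(\gamma'(0),\gamma(0))$. Now use Lemma~\ref{lem:strict} and~\eqref{eq:opposite}.

(2) Let $Ka\subseteq C$, with $K$ compact and open. Take $y$ from Lemma~\ref{lem:generic} for a chamber containing the end $\xi$ of~$a$. If $b\in C^\perp$ has end $\eta$, then $y\in Y(\eta,k\xi)$ for some $k\in K$. Put $v=\pr b{ka}\in\Lambda_0$. The germs $b+v$ and $ka$ belong to one flat in $Y(\eta,k\xi)$, so $|b+v|_y=|ka|_y$, which is bounded.

(3) Put $A^0=B_1^\perp$ and $B^0=(A^0)^\perp$, so that $(B^0)^\perp=A^0$. By (1), $A^0$ has non-empty interior. By (2), $A^0$ and $B^0$ are the $\Lambda_0$-saturations of bounded sets. By (1) these may be taken invariant under a compact, open subgroup, and they are then compact. If a germ $a$ can be added to the rectangle, then $\rho\pr ba$ is independent of $b\in B^0$, so $a-\pr ba\in A^0$. The same holds for backward germs.
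\end{proof}

\begin{definition}
A \emph{frame} $\cF$ consists of a simplex $\zeta$ of $X$, a cone $\fe$ and an orbit of rigid flats as above, a maximal rectangle $(A,B)$ that is compact, and an $\alpha$-cut $(A_\alpha,B_\alpha)$ for each $\alpha\in\Delta$. Put
\begin{align*}
L_\cF&=\{g\in L\colon gA\subseteq A,\ g^{-1}B\subseteq B,\ gA_\alpha\subseteq A_\alpha\text{ for all }\alpha\in\Delta\},\\
G_\cF&=\pi^{-1}(L_\cF)\subseteq G_\zeta.
\end{align*}
Two frames are \emph{equivalent} if they differ by adding one vector of $E$ to all flats and germs, and by replacing cuts $(A_\alpha,B_\alpha)$ by $(A_\alpha+v_\alpha,B_\alpha+v_\alpha)$ with $v_\alpha\in\Lambda$.
\end{definition}

Equivalent frames define the same semigroup. In a frame the cross-ratios are bounded, by compactness and Lemma~\ref{lem:contract}(1). For the same reasons there is a compact, open $K\leqslant L$ with
\begin{equation}
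\label{eq:K}
\pr b{ka}=\pr ba\qquad(k\in K,\ a\in A,\ b\in B).
\end{equation}
By maximality $K$ preserves $A$, $B$ and each cut, so $K\subseteq L_\cF$.

\begin{prop}
\label{prop:frame}
Let $\cF$ be a frame.
\begin{enumerate}
\item The semigroup $L_\cF$ is tame and additive, and $\lambda(L_\cF)\subseteq\bar\fe$. Hence $G_\cF$ is \scalar.
\item Let $b\in B$ and $a\in A$, and let $z_n$ translate the flat joining them by $\mu_n\to\infty$ in~$\ff$. For large $n$ we have $z_nA\subseteq A$, $z_n^{-1}B\subseteq B$ and
\begin{equation}
\label{eq:deep}
\pr{b'}{z_na'}=\pr{b'}a+\pr b{a'}+\mu_n-\pr ba\qquad(a'\in A,\ b'\in B).
\end{equation}
If $\alpha\in\Delta$ and $\alpha(\mu_n)\to\infty$, then also $z_nA_\alpha\subseteq A_\alpha$ for large~$n$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Fix $b\in B$ and $a\in A$, and let $\xi$ be the end of~$a$. We claim that
\begin{equation}
\label{eq:key}
\kappa(g)=\pr b{ga}+O(1)\qquad(g\in L_\cF).
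\end{equation}
Take $y$ from Lemma~\ref{lem:generic} for $K$ and a chamber containing~$\xi$. Given $g$, apply that lemma to a sector containing $g^{-1}y$. It gives $k\in K$ and a chart that sends $\ff$ towards $k\xi$, sends $0$ to $g^{-1}y$, and sends $w=\kappa(y,gy)$ to~$y$. Thus $[g^{-1}y,k\xi]+v$ is at distance $|v-w|$ from $[y,k\xi]$ for all $v\in E$. Write $gka=a'+v$, with $v\in\Lambda$ and $a'$ in a fixed compact subset of~$A$. Then $|ka-v|_{g^{-1}y}=|a'|_y$ and $|ka|_y$ are bounded, so $v=w+O(1)$. By~\eqref{eq:K},
$$
\pr b{ga}=\pr{g^{-1}b}{ka}=\pr b{a'}+v=v+O(1),
$$
and~\eqref{eq:key} follows.

Normalize $a$ so that $\pr ba=0$, and put $\nu(g)=\pr b{ga}$. Then $\nu(gh)-\nu(g)-\nu(h)=[b,g^{-1}b;a,ha]$ is bounded and lies in $\ker\rho$. Hence $L_\cF$ is tame and $\rho\circ\nu$ is additive. By~\eqref{eq:key}, $\lambda(g)=\lim\nu(g^n)/n$ lies in $E\cap\fd=\bar\ff$. Using~\eqref{eq:key} with $b\in B_\alpha$ and $a\in A_\alpha$ gives $\alpha(\lambda(g))\geq0$. So $\lambda(g)\in\bar\fe$ by~\eqref{eq:e}, and $\sigma(g)=\rho(\lambda(g))=\rho(\nu(g))$.

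(2) By Lemma~\ref{lem:contract}(3), for large $n$ and all $a'\in A$,
$$
z_na'\in Ka+\pr b{a'}+\mu_n-\pr ba.
$$
This gives $z_nA\subseteq A$ and~\eqref{eq:deep}, and its mirror image gives $z_n^{-1}B\subseteq B$. Since cross-ratios are bounded, $\alpha\pr{b'}a$ and $\alpha\pr b{a'}$ are bounded below for $b'\in B_\alpha$ and $a'\in A_\alpha$. The last claim now follows from~\eqref{eq:deep} and the maximality of the cut.
\end{proof}

The classification can now be proved.

\begin{theorem}
\label{thm:main}
Let $X$ be a thick, locally finite Euclidean building, and let $G$ be a closed, strongly transitive subgroup of $\operatorname{Aut}(X)$ that preserves types at infinity. Then $\cF\mapsto G_\cF$ is a bijection from the equivalence classes of frames onto the maximal \scalar\ semigroups in~$G$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:frame} it suffices to prove two things: every \scalar\ semigroup lies in some $G_\cF$ (Step~1), and $G_\cF\subseteq G_{\cF'}$ forces $\cF$ and $\cF'$ to be equivalent (Steps~2--5).

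\smallskip\noindent\underline{Step 1: constructing a frame.}
Given an \scalar\ semigroup, let $\zeta$ be maximal among the simplices that it fixes. Let $\cS$ be its image in $L$ with the identity adjoined. Then $\cS$ is additive and fixes no non-empty simplex of $Y$, so it is tame by Proposition~\ref{prop:tame}. Take $z$ from Lemma~\ref{lem:cone}(2), and let $\ff$ be the face of $\fd$ containing $\mu=\lambda(z)$. Let $\fe$ be a cone that is open in $\ff$ and has $\mu$ in its closure. Then $\lambda(\cS)\subseteq\bar\fe$.

By Lemma~\ref{lem:return}, $\phi(\cS)$ fixes a rigid point. Let $\gamma$ be a flat over it, with germs $b_0$ and $a_0$. We use the orbit $L\gamma$ and take $o=\gamma(0)$. The same lemma gives
$$
\pr{b_0}{ga_0}=\nu(g)=\kappa(g)+O(1),\qquad\rho(\nu(g))=\sigma(g)\qquad(g\in\cS).
$$

Suppose that $k$ ranges over a compact subset of $L$, and that $\pr{kb_0}{ga_0}=\nu(g)$ for all $g\in\cS$. We claim that the germs $g^{-1}kb_0+\nu(g)$ form a bounded set. Indeed, for large $t$, \eqref{eq:pairing} and the triangle inequality give
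$$
2t\mu+\nu(g)\preceq\kappa(k\gamma(-t\mu),go)+t\mu\preceq2t\mu+\kappa(ko,go).
$$
The outer terms differ by $O(1)$. So $\kappa(k\gamma(-t\mu),go)=t\mu+\nu(g)+O(1)$ by Lemma~\ref{lem:strict}, and the claim follows from~\eqref{eq:size}.

The mirror image of the claim, with $k=1$, shows that $A_1=\{ga_0-\nu(g)\colon g\in\cS\}$ is bounded. Lemma~\ref{lem:rectangle}(1), applied to $A_1$ and $\{b_0\}$, gives a compact, open $K$ with $\pr{kb_0}{ga_0}=\nu(g)$ for $k\in K$ and $g\in\cS$. By the claim,
$$
B_1=\{g^{-1}kb_0+\nu(g)\colon g\in\cS,\ k\in K\}
$$
is bounded. It contains $Kb_0$, and $a_0\in B_1^\perp$. By Lemma~\ref{lem:rectangle}(3), $A=B_1^\perp+\Lambda$ and $B=B_1^{\perp\perp}+\Lambda$ form a maximal rectangle that is compact.

Let $h\in\cS$. Since $\rho\circ\nu$ is additive, the map $b\mapsto h^{-1}b+\nu(h)$ sends $B_1$ into $B_1+\Lambda_0$. Its adjoint $a\mapsto ha-\nu(h)$ therefore sends $B_1^\perp$ into itself, and so the first map sends $B_1^{\perp\perp}$ into itself. Thus $hA\subseteq A$ and $h^{-1}B\subseteq B$.

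For $\alpha\in\Delta$ put
\begin{align*}
B_\alpha&=\{b\in B\colon\alpha\pr b{ga_0}\geq0\text{ for all }g\in\cS\},\\
A_\alpha&=\{a\in A\colon\alpha\pr ba\geq0\text{ for all }b\in B_\alpha\}.
\end{align*}
Since $\alpha\circ\nu=\alpha\circ\lambda+O(1)$ is bounded below on $\cS$, the set $B_\alpha$ contains a translate of~$b_0$. So $(A_\alpha,B_\alpha)$ is a cut. For $h\in\cS$ we have $h^{-1}B_\alpha\subseteq B_\alpha$, and hence $hA_\alpha\subseteq A_\alpha$. This completes a frame $\cF$ with $\cS\subseteq L_\cF$.

\smallskip\noindent\underline{Step 2: the simplex.}
From now on let $G_\cF\subseteq G_{\cF'}$, and mark the data of $\cF'$ by primes. Choose an apartment $\Sigma$ of $X$ with $\zeta$ and $\zeta'$ at infinity, take their opposites in $\Sigma$, and choose an origin $x\in\Sigma$. The semigroup $G_\cF$ contains a subgroup $P_1$ of finite index in $P=\pi^{-1}(L_x)$. For each half-apartment $H\subset\Sigma$ there is $g_H\in G$ that fixes $H$ pointwise and satisfies $g_H\Sigma\cap\Sigma=H$. It belongs to $P$ if $H$ contains a tail of a ray from $x$ to the interior of $\zeta$ (or contains $x$, when $\zeta$ is empty).

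If $\zeta'$ is not a face of $\zeta$, some root $\alpha$ is non-negative on $\zeta$ and negative on the interior of~$\zeta'$. The half-apartments $\{\alpha\geq-t\}$ with $t>0$ give infinitely many simplices $g_H\zeta'$ in $P\zeta'$. This is impossible because $P_1$ fixes~$\zeta'$.

If $\zeta'$ is a proper face of $\zeta$, some root $\alpha$ is positive on the interior of $\zeta$ and zero on~$\zeta'$. The half-apartments $\{\alpha\geq t\}$ with $t\to\infty$ show that $P$, and hence $P_1$, has unbounded orbits on~$Y'$. This is impossible because $P_1$ consists of elements of scale $1$ and $L'_{\cF'}$ is tame. Therefore $\zeta'=\zeta$.

\smallskip\noindent\underline{Step 3: the cone.}
Put $\cS=L_\cF$ and $\cS'=L_{\cF'}$. Let $\gamma$ be any flat with germs $b_0\in B$ and $a_0\in A$. Let $\eta,\xi$ be its ends and $p\in\bar Y$ the rigid point under it. By Proposition~\ref{prop:frame}(2), some $z\in\cS$ translates $\gamma$ by a vector $\mu\in\fe$, and for each $k\in M_p$ we have $kz^m\in\cS$ for all large~$m$. Apply Lemma~\ref{lem:return} to $\cS'$ and~$z$.

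Let $h\in\cS'$ and $r=d(p,\phi(h)p)$. By Lemma~\ref{lem:rigid}(2) there is $k\in M_p$ with $d(\phi(h)^{-1}p,k\phi(h)p)\leq\sqrt2\,r$. Choose $m$ so that $kz^m\in\cS$ and $z^m$ fixes $\phi(h)p$. Two applications of Lemma~\ref{lem:return}(2) give
$$
h'=hz^{n_1}kz^{m+n_2}h\in\cS'\quad\text{with}\quad\phi(h')p=\phi(h)k\phi(h)p,
$$
so that $d(p,\phi(h')p)\leq\sqrt2\,r$. The factor between the two copies of $h$ lies in $\cS'$ and translates $\gamma$ by a vector in~$\bar\fe$. Tameness and Lemma~\ref{lem:return}(1) therefore give $d(p,\phi(h')p)=2r+O(1)$. Hence $r$ is bounded on $\cS'$, and so $\lambda(\cS')\subseteq E$.

Since $\mu\in\lambda(\cS')$, Lemma~\ref{lem:cone}(2) now gives $\lambda(\cS')\subseteq\bar\fe$. By Proposition~\ref{prop:frame}, $\lambda(\cS')$ also meets $\fe'$ and lies in its closure. Therefore $\fe'=\fe$.

\smallskip\noindent\underline{Step 4: the rectangle.}
Let $\gamma'$ be a flat with germs $b'\in B'$ and $a'\in A'$. The lattices $\Lambda$ and $\Lambda'$ are commensurable. So, after $z$ is replaced by a power, some $z'\in\cS'$ translates $\gamma'$ by the same vector~$\mu$. Tameness gives $\kappa(z^nz'^n)=2n\mu+O(1)$, so the end of $a'$ is opposite $\eta$ by~\eqref{eq:opposite}. Hence $\pr{b_x}{a'}=0$ for some $x\in Y(\eta,\xi)$. By Lemma~\ref{lem:contract}(3), $z^na'-n\mu\to a_x$ along those $n$ for which $z^n$ fixes~$\bar x$. As $A'$ is closed in $\cA'$, we get $a_x\in A'$. In the same way $b_y\in B'$ for some $y\in Y(\eta,\xi)$.

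Given $k\in M_p$, choose $m$ so that $kz^m\in\cS$ and $z^m$ fixes~$\bar x$. Then $kz^ma_x\in A'$ is joined to $b_y$, which means that $k\bar x=\bar y$. Hence $\bar x=\bar y$ is fixed by $M_p$, and so equals~$p$. Thus $a_0\in A'+E$ and $b_0\in B'+E$.

Add a vector of $E$ to $\cF'$ so that the two frames have the same orbit of flats. Since $\gamma$ was arbitrary, $A\subseteq(A'+E)\cap\cA=A'$, and likewise $B\subseteq B'$. By maximality the rectangles are equal.

\smallskip\noindent\underline{Step 5: the cuts.}
Let $\alpha\in\Delta$, and take $\mu_0\in\Lambda$ in the relatively open codimension-one face of $\fe$ on which $\alpha$ vanishes. Then $\mu_0\in\ff$, and the other roots in $\Delta$ are positive on~$\mu_0$. Given $b\in B_\alpha$ and $a\in A_\alpha$, let $z_n$ translate the flat joining them by $\pr ba+n\mu_0$. For large $n$, \eqref{eq:deep} gives
$$
\alpha\pr{b'}{z_na'}=\alpha\pr{b'}a+\alpha\pr b{a'}\qquad(a'\in A,\ b'\in B).
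$$
The right side is non-negative on $B_\alpha\times A_\alpha$, so $z_nA_\alpha\subseteq A_\alpha$. With Proposition~\ref{prop:frame}(2) this shows that $z_n\in\cS\subseteq\cS'$. The left side is therefore non-negative on $B_\alpha'\times A_\alpha'$.

Since $a$ and $b$ were arbitrary and $\alpha(\Lambda)$ is discrete, the minima $m_1$ of $\alpha\pr{B_\alpha'}{A_\alpha}$ and $m_2$ of $\alpha\pr{B_\alpha}{A_\alpha'}$ exist, and $m_1+m_2\geq0$. Translate the primed cut by an element of $\Lambda$ so that $m_1=0$. This does not change the sum, so $m_2\geq0$. Then $A_\alpha\subseteq A_\alpha'$ and $B_\alpha\subseteq B_\alpha'$, and by maximality the cuts are equal.
\end{proof}

\begin{remark}
\label{rem:cases}
\begin{enumerate}
\item If $\zeta$ is empty, then $G_\cF$ contains an open subgroup and so is open. Otherwise it lies in $G_\zeta$, which has empty interior. Hence a maximal \scalar\ semigroup in $G$ that contains an open semigroup contains an open subgroup, as asked in~\cite[Question~2.8]{BRW}.
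\item The frames with $\zeta=\emptyset$ and $\fe=\{0\}$ are the rigid points of $X$, and they give the maximal compact subgroups. If $\zeta$ is a chamber, then $Y=V$ and there are $|W|$ maximal semigroups, each consisting of the elements of $G_\zeta$ that translate $V$ by a vector in a given closed Weyl chamber.
\item Let $X$ be a tree. Then (2) gives the stabilizers of vertices and of inverted edges, and two semigroups for each end. In the remaining frames the flats are lines. A cross-ratio vanishes exactly when the line between the two forward ends and the line between the two backward ends share no edge. So the maximal rectangles that are compact come from the ordered partitions of the edges at a vertex into two non-empty sets. This recovers~\cite[Theorem~4.11]{BRW}.
\end{enumerate}
\end{remark}

\section{Conclusion}
\label{sec:conclusion}

This section compares the classification with the case of trees and indicates its limits.

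For a tree, the open maximal \scalar\ semigroups form finitely many conjugacy classes, and in each of them the sets $\min(g)$ have a common point. Both statements fail in higher rank, because a cross-ratio can lie in $\ker\rho$ without being zero.

\begin{prop}
\label{prop:exotic}
Let $\bG$ be a connected semisimple group of $\Bbbk$-rank at least two over a non-archimedean local field~$\Bbbk$. Then $\bG(\Bbbk)$ has infinitely many conjugacy classes of open maximal \scalar\ semigroups $\cS$ with $\bigcap_{g\in\cS}\min(g)=\emptyset$.
\end{prop}
\begin{proof}
Let $\zeta$ be empty and $\fe$ an open chamber. Flats are then charts, all of them rigid. A cross-ratio depends only on four chambers $\eta_1,\eta_2;\xi_1,\xi_2$ at infinity, with each $\eta_i$ opposite each~$\xi_j$.

Fix a panel of~$\xi_2$. The chambers containing it are the ends of a tree, and $\eta_i$ is opposite all of them except its projection~$\eta_i^*$. A small perturbation of $\eta_2$ makes $\eta_1^*\neq\eta_2^*$ without changing the cross-ratio. Replacing $\xi_2$ by another end $\xi_3\neq\eta_1^*,\eta_2^*$ then adds the cross-ratio of $\eta_1^*,\eta_2^*;\xi_2,\xi_3$ in the tree. This can be any integer multiple of a fixed non-zero vector parallel to the corresponding simple coroot. Starting from $\xi_1=\xi_2$ and treating each type of panel in turn, we see that the cross-ratios include a subgroup of finite index in~$\Lambda$.

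All the $q_H$ are powers of the residue characteristic $p$, so $\rho(\Lambda)\subseteq\mathbb Q\log p$ and $\Lambda_0$ is infinite. Hence there are quadruples with arbitrarily long cross-ratio in $\ker\rho$. Choose germs for such a quadruple so that all four pairings lie in $\ker\rho$. By Lemma~\ref{lem:rectangle}(1) and~(3) they lie in the rectangle of a frame~$\cF$. The greatest length of a cross-ratio in $\cF$ is finite, and by Theorem~\ref{thm:main} it is a conjugacy invariant of~$G_\cF$. So infinitely many classes arise.

By Proposition~\ref{prop:frame}(2), every apartment joining $B$ to $A$ is $\min(z)$ for some regular $z\in G_\cF$. If these apartments had a common point, all cross-ratios in $\cF$ would vanish.
\end{proof}

Higher rank cannot be avoided even if one is interested only in trees. Let $G=\operatorname{PGL}_n(\mathbb Q_p)$, and let $\widetilde G$ be the group of all lifts of its elements to the universal cover of the $1$-skeleton of its building. Then $\widetilde G$ is a closed, cocompact group of automorphisms of a tree, and $\widetilde G\to G$ is a local isomorphism. The scale of an element of a $p$-adic Lie group depends only on its adjoint action~\cite{Gl}. So the maximal \scalar\ semigroups in $\widetilde G$ are the preimages of the~$G_\cF$, and any classification for all closed groups of tree automorphisms must include these.

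The answer to~\cite[Question~2.8]{BRW} given in Remark~\ref{rem:cases}(1) does not extend to all totally disconnected, locally compact groups.

\begin{example}
\label{ex:question}
Let $C=(\ZZ\times\{0\})\cup(\{0\}\times\ZZ)$ and $\Omega=\NN\times\{1,2\}\times C$, so that there are two crosses of each index~$n$. Let $x$ shift all vertical axes up by one step. Let $y_n$ shift the two horizontal axes of index $n$ right by one step, and let $f_n$ exchange the two vertical axes of index~$n$. Each of these permutations fixes all other points. Put $F=\prod_n\langle f_n\rangle$ and $\Gamma=\langle F,x,y_0,y_1,\dots\rangle$. Each element of $\Gamma$ centralizes $F_N=\prod_{n\geq N}\langle f_n\rangle$ for large $N$, so $\Gamma$ has a group topology in which $F$ is compact and open.

Let $D^+$ be the union of the strictly positive horizontal half-axes of the first crosses, $D^-$ that of the strictly negative horizontal half-axes of the second crosses, and $D=D^+\cup D^-$. Let $R$ be the group of functions $\Omega\to\ZZ/2\ZZ$ that have finite support on~$D$. Declare the subgroup $R_0$ of functions vanishing on $D$, with the product topology, to be open, and put $G=R\rtimes\Gamma$. Let $g\in G$ have image $\gamma\in\Gamma$. For large $N$, conjugation by $g^j$ takes $R_0F_N$ to $\gamma^j(R_0)F_N$. By~\cite[Theorem~7.7]{Mo},
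$$
\log_2s(g)=\lim_j|D\setminus\gamma^jD|/j.
$$

Let $\gamma$ be a positive word in the $y_n$ and the elements of~$xF$. No letter moves a point into $D^-$, and each letter $y_n$ moves one point into $D^+$, where it stays. That point did not start in $D^-$, because a point leaving $D^-$ reaches the origin of a second cross and then escapes upwards or along the horizontal axis of that cross. Hence $\log_2s(g)$ is the number of letters $y_n$ in~$\gamma$. The preimage $\cS\subseteq G$ of the set of these words is therefore \scalar, and it contains the open semigroup $\bigcup_{j\geq1}Rx^jF$.

By contrast, all but one of the points that $(y_nf_n)^j$ moves into $D^+$ come from~$D^-$. So $s(y_nf_n)=1$, while $s(y_n)s(f_n)=2$. Every open subgroup of $G$ contains some~$f_n$. Hence a maximal \scalar\ semigroup containing $\cS$ contains an open semigroup but no open subgroup.
\end{example}

Two cases of the problem for buildings are not treated here: groups that permute the types at infinity, and buildings that are not Euclidean, such as those of indefinite Kac--Moody groups.

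\end{document}
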